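\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\Hom}{{\rm Hom}}

\begin{document}
\title{Twisted conjugacy classes in one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that every automorphism of a finitely generated non-abelian one-relator group has infinitely many twisted conjugacy classes. Thus the cyclic groups and $\Z^2$ are the only finitely generated one-relator groups without the $R_\infty$ property. We also prove that every non-abelian residually finite group of positive deficiency has the $R_\infty$ property, which confirms the conjecture of Fel'shtyn and Troitsky for groups of positive deficiency. The proofs combine finite simple quotients, obtained from correspondences over finite fields, with a new metric on the Magnus--Moldavanskii tree.
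\end{abstract}
\maketitle

\section{Introduction}

Let $\ph$ be an automorphism of a group $G$. The elements $g$ and $xg\ph(x)^{-1}$ are called $\ph$-twisted conjugate, and the number of equivalence classes is the Reidemeister number $R(\ph)$. When $\ph$ is induced by a selfmap of a compact polyhedron, these classes label the fixed point classes of the map. Deciding whether $R(\ph)$ is finite is therefore one of the first questions of Nielsen theory. One says that $G$ has the {\it $R_\infty$ property} if $R(\ph)=\infty$ for all $\ph\in{\rm Aut}(G)$.

A. Fel'shtyn and R. Hill \cite{FH} conjectured that exponential growth forces this property. D. Gon\c calves and P. Wong found polycyclic counterexamples \cite{GW03}, and later they found nilpotent groups which do have the property \cite{GW}. Fel'shtyn and E. Troitsky \cite{FT} then conjectured that a finitely generated residually finite group without the $R_\infty$ property is virtually solvable. The question behind all of this work is for which classes of groups a finite Reidemeister number forces the group to be small.

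One-relator groups have supplied test cases from the beginning. The Klein bottle group and the free group of rank two are treated in \cite{GW}. The $R_\infty$ property is also known for non-abelian Baumslag--Solitar groups \cite{FG}, for non-elementary generalized Baumslag--Solitar groups \cite{Levitt}, for certain free-by-cyclic groups \cite{FGW}, for finitely presented groups with infinitely many ends \cite{FIMSW}, and for non-elementary hyperbolic and relatively hyperbolic groups \cite{LL,Fel,FT}. A recent preprint \cite{OAI} announces that one-relator groups without Baumslag--Solitar subgroups are hyperbolic; we do not use it. A general one-relator group, however, need not be relatively hyperbolic or residually finite, and no general description of its automorphisms is available.

Our main purpose is to settle the question for the whole class. We prove that {\it a finitely generated one-relator group has the $R_\infty$ property if and only if it is not abelian} (Theorem \ref{main}). Recall that a group has positive deficiency if it has a finite presentation with more generators than relators. We also prove that {\it a residually finite group of positive deficiency has the $R_\infty$ property if and only if it is not abelian} (Theorem \ref{deficiency}).

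We shall need the following standard facts. We write $\iota_g$ for conjugation by $g$. We put $\Gamma_\ph=G\rtimes\langle\tau\rangle$, where $\tau$ has infinite order and $\tau x\tau^{-1}=\ph(x)$.

\begin{lemma}\label{facts}
Let $\ph$ be an automorphism of $G$.

(1) If $\ph$ induces an automorphism $\bar\ph$ of a quotient of $G$, then $R(\ph)\ge R(\bar\ph)$.

(2) If $g$ and $g'$ are $\ph$-twisted conjugate, then $g\tau$ and $g'\tau$ are conjugate in $\Gamma_\ph$.

(3) There is a function $L$ such that, if $G$ is finite and $R(\ph)\le R$, then every automorphism $\iota_g\circ\ph$ fixes at most $L(R)$ elements.
\end{lemma}
\begin{proof}
The quotient map induces a surjection on twisted classes, which gives (1). For (2), note that $x(g\tau)x^{-1}=xg\ph(x)^{-1}\tau$. Part (3) is Landau's argument (compare \cite{Jabara}). The stabilizer of $g$ under twisted conjugation is the fixed subgroup of $\iota_g\circ\ph$. If $n_1,\dots,n_k$ are the orders of the stabilizers of class representatives, then $\sum 1/n_i=1$. For $k\le R$ this equation has only finitely many solutions in positive integers.
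\end{proof}

In \cite{GW}, the free group of rank two is handled by applying (1) to a nilpotent quotient. The next example shows why other methods are needed.

\begin{example}
Put $a_i=t^iat^{-i}$ and
$$G=\langle a,t\mid a_0=a_{-1}a_1^{-1}a_{-1}^{-1}a_1\rangle .$$
The assignment $a\mapsto a^{-1}$, $t\mapsto t^{-1}$ inverts both sides of the relation, so it defines an automorphism $\ph$. The commutator subgroup is generated by the $a_i$ and is perfect. Hence every solvable quotient of $G$ is cyclic, and $\ph$ has at most two twisted classes there. By the Freiheitssatz $G$ is not abelian, so Theorem \ref{main} gives $R(\ph)=\infty$.
\end{example}

The paper has seven sections. In section 2 we show that a supply of composition factors $\PSL_2(p^f)$ in finite quotients implies the $R_\infty$ property. In section 3 we produce such factors, extending a method of A. Borisov and M. Sapir \cite{BoSa}, and we prove Theorem \ref{deficiency}. Section 4 deals with groups that split over a cyclic subgroup. In section 5 we remetrize a $G$-tree so that only certain segments with trivial stabilizer count. In section 6 we twist the action by the powers of $\ph$. If the twisted actions diverge, then $G$ splits over a cyclic subgroup. If they stay bounded, then a rate of escape separates infinitely many twisted classes. Section 7 applies all this to the Magnus--Moldavanskii splitting and proves Theorem \ref{main}.

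Limiting real trees go back to M. Bestvina and F. Paulin (see \cite{Paulin}), and they were applied to Reidemeister numbers in \cite{LL}. Invariant trees are used for related purposes in \cite{Levitt,GH}. Segments with small stabilizer were used to study one-relator groups in \cite{MO}.

\section{Finite simple quotients}

Say that a group has {\it property} (P) if, for infinitely many primes $p$, some finite quotient of the group has a composition factor of the form $\PSL_2(p^f)$. Composition factors of finite quotients are also used to study Reidemeister numbers in \cite{Troitsky}.

\begin{proposition}\label{P}
Let $G$ be finitely generated. If a subgroup of finite index in $G$ has property {\rm (P)}, then $G$ has the $R_\infty$ property.
\end{proposition}
\begin{proof}
We first show that $G$ has (P). Let $G_1$ be the given subgroup, $k$ its index and $G_0$ its normal core. Let $Q_1$ be a finite quotient of $G_1$ with a composition factor $\Sigma=\PSL_2(p^f)$, where $p>\max(k!,3)$. The image $Q_0$ of $G_0$ is normal of index at most $k!$ in $Q_1$, so $\Sigma$ is a composition factor of $Q_0$. Since $G$ is finitely generated, the kernel of $G_0\to Q_0$ contains a characteristic subgroup $K$ of finite index in $G$. Then $\Sigma$ is a composition factor of $G_0/K$, and hence of $G/K$.

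Suppose that $R(\ph)=R<\infty$. One factor in a maximal series of characteristic subgroups of $G/K$ is a direct power of $\Sigma$. Therefore $\ph$ induces an automorphism $\psi$ of a finite quotient of $G$ which has a $\psi$-invariant normal subgroup $\Sigma^r$. Let $\Sigma_1,\dots,\Sigma_m$ be a cycle of the permutation of the simple factors induced by $\psi$. For $g\in\Sigma_1$ put $\theta=\iota_g\circ\psi$. On $\Sigma_1$ we have $\theta^m=\iota_g\circ\psi^m$.

Every automorphism of $\PSL_2(p^f)$ is the product of an inner, a diagonal and a field automorphism. So we can choose $g$ such that $\theta^m$ fixes the $(p-1)/2$ elements of $\Sigma_1$ represented by diagonal matrices in $\SL_2(\F_p)$. For each such element $x$, the product $x\theta(x)\cdots\theta^{m-1}(x)$ is fixed by $\theta$, and these products are distinct. By Lemma \ref{facts}, $(p-1)/2\le L(R)$. This fails for large $p$.
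\end{proof}

A group is {\it large} if a subgroup of finite index maps onto the free group $F_2$. Since $F_2$ maps onto every $\PSL_2(p)$, we obtain the following.

\begin{corollary}\label{large}
Finitely generated large groups have the $R_\infty$ property.
\end{corollary}

\section{$R_\infty$ and positive deficiency}

Our source of finite quotients is the following theorem of E. Hrushovski \cite{Hr}, in the form given in \cite[Theorem 0.1]{Va}. {\it Let $Z$ and $Y$ be irreducible schemes of finite type over $\overline{\F}_q$, with $Z$ defined over $\F_q$, and let $\alpha,\beta:Y\to Z$ be dominant morphisms. For all large $n$ there is $y\in Y(\overline{\F}_q)$ with $\beta(y)={\rm Frob}_{q^n}(\alpha(y))$.}

Borisov and Sapir \cite{BoSa} applied this to ascending HNN extensions. For other HNN extensions we need a version without a dominance hypothesis. Related results on difference equations appear in \cite{OPS}.

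Let $\alpha,\beta:C\to X$ be morphisms of schemes of finite type over $\Z$. A {\it chain} over a field $k$ is a sequence $c_1,\dots,c_n\in C(k)$ with $\beta(c_i)=\alpha(c_{i+1})$ for $i<n$. It is {\it closed} if also $\beta(c_n)=\alpha(c_1)$.

\begin{lemma}\label{closed}
If there are arbitrarily long chains over fields of characteristic zero, then there is a closed chain over $\overline{\F}_p$ for all but finitely many primes $p$.
\end{lemma}
\begin{proof}
Extend scalars to $\overline{\Q}$. Give the sets of scheme-theoretic points of $C$ and $X$ the constructible topology. They are then compact Hausdorff spaces, $\alpha$ and $\beta$ are continuous, and Zariski closed sets are open. Let $\Omega$ be the space of sequences $(c_i)_{i\ge0}$ of points of $C$ with $\beta(c_i)=\alpha(c_{i+1})$. It is compact, it is non-empty by the hypothesis and compactness, and the shift maps it into itself. Let $\Omega_0$ be a minimal non-empty closed subset of $\Omega$ that the shift maps into itself.

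Choose $(c_i)\in\Omega_0$ so that the Zariski closure $Z$ of $z=\alpha(c_0)$ has the least possible dimension. By minimality of $\Omega_0$, the positive shifts of $(c_i)$ are dense in $\Omega_0$. Since $Z$ is open, $\alpha(c_m)\in Z$ for some $m\ge1$. The choice of dimension forces $\alpha(c_m)=z$.

The scheme $C\times_X\cdots\times_XC$ of chains of length $m$ has a point lying over $(c_0,\dots,c_{m-1})$. Let $Y$ be its Zariski closure. The two end maps send this point to $z$, so they are dominant maps $Y\to Z$ of irreducible varieties. These data are defined over a number field. For all but finitely many $p$, their reductions at a prime above $p$ remain geometrically irreducible and dominant.

Hrushovski's theorem now gives a chain $d_1,\dots,d_m$ over $\overline{\F}_p$ with $\beta(d_m)=\Phi(\alpha(d_1))$, where $\Phi$ is a power of the Frobenius map. Since $\Phi$ commutes with $\alpha$ and $\beta$, this chain can be followed by its images under $\Phi,\Phi^2,\dots$. The resulting chain closes up because $\alpha(d_1)$ is defined over a finite field.
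\end{proof}

Fix a non-trivial element $u$ of the fourth derived subgroup of $F_2$, and regard $v=u^{60}$ as a word in two variables.

\begin{proposition}\label{kernel}
Let $G$ be finitely presented, let $\chi:G\to\Z$ be an epimorphism with kernel $N$, and let $\chi(t)=1$. Let $x,y\in N$ and put $v_i=t^iv(x,y)t^{-i}$. Suppose that, for every $n$, every finitely generated subgroup of $N$ containing $v_0,\dots,v_n$ has a representation in $\SL_2$ over a field of characteristic zero which kills none of these elements. Then $G$ has property {\rm (P)}.
\end{proposition}
\begin{proof}
By a theorem of Bieri and Strebel \cite{BiSt}, $G$ is an HNN extension
$$G=\langle V,t\mid tet^{-1}=\theta(e),\ e\in E\rangle$$
with $E\le V\le N$ finitely generated. Thus $N$ is the amalgam of the groups $V_i=t^iVt^{-i}$ along a line. After replacing $V$ by $\langle V_{-j},\dots,V_j\rangle$ and $E$ by $\langle V_{-j},\dots,V_{j-1}\rangle$ for some large $j$, we may assume that $x,y\in V$.

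Let $X=\Hom(E,\SL_2)$, and let $C\subset\Hom(V,\SL_2)$ be the open subscheme on which $v(x,y)$ is not killed. Put $\alpha(c)=c|_E$ and $\beta(c)=c\circ\theta$. A chain $c_0,\dots,c_n$ is the same as a representation of $\langle V_0,\dots,V_n\rangle$ which kills none of $v_0,\dots,v_n$. By Lemma \ref{closed}, for every large $p$ there is a closed chain over $\overline{\F}_p$, say of length $m$. Repeating it periodically gives a homomorphism $N\to\SL_2(\overline{\F}_p)$ which has finite image $B$ and is invariant under conjugation by $t^m$. It extends to $N\rtimes\langle t^m\rangle$ by $t^m\mapsto1$. As this subgroup is normal of finite index, every composition factor of $B$ occurs in a finite quotient of $G$.

By Dickson's classification, the image of $B$ in $\PSL_2(\overline{\F}_p)$ is solvable of derived length at most $3$, or is $A_5$, or is $\PSL_2(p^f)$ or $\PGL_2(p^f)$ for some $f$. In the first case $B$ has derived length at most $4$. In the second case its exponent divides $60$. Both are impossible since $v$ is not a law in $B$. So $\PSL_2(p^f)$ is a composition factor of $B$.
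\end{proof}

\begin{corollary}\label{locfree}
Let $G$ be finitely presented. If the kernel of some epimorphism $G\to\Z$ is locally free and non-abelian, then $G$ has the $R_\infty$ property.
\end{corollary}
\begin{proof}
Two non-commuting elements $x,y$ of the kernel generate a free group of rank two, so $v(x,y)\ne1$. Every finitely generated subgroup of the kernel embeds in $\SL_2(\Z)$. Now apply Propositions \ref{kernel} and \ref{P}.
\end{proof}

\begin{theorem}\label{deficiency}
A residually finite group $G$ of positive deficiency has the $R_\infty$ property if and only if it is not abelian.
\end{theorem}
\begin{proof}
On a finitely generated abelian group, inversion has finite Reidemeister number. Conversely, suppose that $G$ does not have the $R_\infty$ property. Since the deficiency is positive, there is an epimorphism $G\to\Z$. Let $N$ be its kernel. We claim that
\begin{equation}\label{one}
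\dim H_1(N\cap G_1;\F_\ell)\le1
\end{equation}
for every prime $\ell$ and every subgroup $G_1$ of finite index in $G$.

The group $G_1$ is the fundamental group of a finite $2$-complex with Euler characteristic $e\le0$. Let $\tilde X$ be the infinite cyclic cover with fundamental group $N_1=N\cap G_1$. Let $r_i$ be the rank of $H_i(\tilde X;\F_\ell)$ over $\F_\ell[t^{\pm1}]$, so that $r_2-r_1=e$. A theorem of J. Howie \cite[Theorem A]{Howie} says that $G_1$ is large if $r_2\ge 1+e$. By Corollary \ref{large} we must have $r_1=0$, and hence $r_2=0$. As $H_2(\tilde X;\F_\ell)$ is a submodule of a free module, it vanishes. So $H_2(N_1;\F_\ell)=0$, and $r=\dim H_1(N_1;\F_\ell)$ is finite. By Stallings' theorem \cite{Stallings}, the lower $\ell$-central quotients of $N_1$ are those of a free group of rank $r$. Thus $N_1$ maps to the free pro-$\ell$ group $\widehat F$ of rank $r$, inducing an isomorphism on first homology modulo $\ell$.

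Suppose that $r\ge2$. Choose $x,y\in N_1$ which are independent in $H_1(N_1;\F_\ell)$, and let $t\in G_1$ generate $G_1/N_1$. For each $i$ the pair $t^ixt^{-i},t^iyt^{-i}$ is also independent, so it maps to part of a basis of $\widehat F$. Let $U$ be the pro-$\ell$ group $\ker(\SL_2(\Z_\ell)\to\SL_2(\F_\ell))$. Evaluation on any basis identifies the space $\Hom(\widehat F,U)$ of continuous homomorphisms with $U^r$. The equation $v=1$ defines a proper subvariety of $\SL_2\times\SL_2$, hence a closed nowhere dense subset of $U^2$. Therefore the homomorphisms which do not kill $t^iv(x,y)t^{-i}$ form a dense open subset of $\Hom(\widehat F,U)$. Finitely many such subsets have a common point. By Propositions \ref{kernel} and \ref{P}, $G$ has the $R_\infty$ property. This contradiction proves \eqref{one}.

Let $\bar N$ be the image of $N$ in a finite quotient of $G$, and let $G_1$ be the preimage of a Sylow subgroup of $\bar N$. Then $N\cap G_1$ maps onto this Sylow subgroup, which is therefore cyclic by \eqref{one}. A finite group with cyclic Sylow subgroups is metabelian. Since $G$ is residually finite, $N$ is metabelian and $G$ is solvable. By a theorem of J. S. Wilson \cite{Wilson}, a solvable group of positive deficiency is isomorphic to $\langle a,t\mid tat^{-1}=a^m\rangle$ for some $m\in\Z$. This group has the $R_\infty$ property if $m=-1$ \cite[Theorem 2.2]{GW} or $|m|\ge2$ \cite{FG}. So $m\in\{0,1\}$, and $G$ is abelian.
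\end{proof}

\section{$R_\infty$ and cyclic splittings}

The finite quotients of a non-abelian one-relator group may all be cyclic, so we now turn to actions on trees. Trees are simplicial unless we say otherwise. We write $\|g\|$ for the translation length of $g$. If $g$ is hyperbolic, then $g^+$ and $g^-$ denote its attracting and repelling ends. An action is {\it irreducible} if it has no fixed point, no fixed end and no invariant line.

\begin{lemma}\label{invtree}
Let $G$ be finitely generated. If $\Gamma_\ph$ acts on a tree and the action of $G$ is irreducible, then $R(\ph)=\infty$.
\end{lemma}
\begin{proof}
By irreducibility, $G$ contains three hyperbolic elements whose six ends are distinct. Among them we can choose $g\ne h$ with $\tau(h^-)\ne g^-$. Put $\gamma_n=g^n\tau h^{-n}\in G\tau$, and fix a vertex $o$. Then $\gamma_no\to g^+$ and $\gamma_n^{-1}o\to h^+$. So $[o,\gamma_no]$ becomes arbitrarily long while its overlap with $[o,\gamma_n^{-1}o]$ stays bounded. Hence $\|\gamma_n\|\to\infty$, and Lemma \ref{facts}(2) applies.
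\end{proof}

An infinite cyclic subgroup of $G$ is {\it commensurated} if it meets each of its conjugates non-trivially.

\begin{proposition}\label{cyclic}
Let $G$ be finitely presented and torsion-free, with no commensurated infinite cyclic subgroup. If $G$ splits non-trivially over a trivial or infinite cyclic subgroup, then $G$ has the $R_\infty$ property.
\end{proposition}
\begin{proof}
If $G$ splits over the trivial group, then it has infinitely many ends because $G\not\cong\Z$. This case is proved in \cite{FIMSW}. If $G$ is a closed surface group, then the surface is neither a torus nor a Klein bottle, so $G$ is large and Corollary \ref{large} applies.

In the remaining case $G$ is one-ended and has a non-trivial JSJ decomposition over infinite cyclic subgroups (\cite{RS}, \cite[Section 6]{GL17}). This is a minimal $G$-tree $J$ with infinite cyclic edge stabilizers, whose family of elliptic subgroups is invariant under ${\rm Aut}(G)$. The edge stabilizers are not all commensurable, since none is commensurated. In particular $J$ is irreducible, because a fixed end or an invariant line would put any two edge stabilizers inside a third.

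Commensurability of edge stabilizers divides the edges of $J$ into subtrees, called cylinders. The tree of cylinders $J_c$ is the bipartite tree whose vertices are the cylinders and the vertices of $J$ lying in more than one cylinder. It is minimal, and it depends only on the family of elliptic subgroups of $J$ \cite[Theorem 1 and Section 4]{GL11}. Hence the action of $G$ on $J_c$ extends to $\Gamma_\ph$ for every $\ph$. There is more than one cylinder, so $J_c$ is not a point. A ray in $J_c$ determines a ray in $J$, and this gives an equivariant injection of the ends of $J_c$ into those of $J$. So $G$ acts irreducibly on $J_c$, and Lemma \ref{invtree} applies.
\end{proof}

\section{Marked segments}

In this section a torsion-free group $G$ acts without inversions on a tree $T$. Segments have vertices as endpoints, and the stabilizer of a segment means its pointwise stabilizer. A {\it marking} consists of an integer $K\ge1$ and a $G$-invariant family of non-degenerate segments, called {\it marked}, subject to the following conditions.

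\begin{itemize}
\item[(M1)] Marked segments have trivial stabilizer, and every segment containing a marked segment is marked.
\item[(M2)] If the axis of a hyperbolic element $g$ contains a marked segment, then every segment of length $K\|g\|$ in this axis is marked.
\end{itemize}

A hyperbolic element is {\it marked} if its axis contains a marked segment. For a marked element $g$, let $C(g)$ be the subgroup preserving its axis. This group acts faithfully on the axis, and it contains no reflection because $G$ is torsion-free. So $C(g)$ is infinite cyclic, and its non-trivial elements are marked. It contains the normalizer of $\langle g\rangle$. In particular, two marked elements commute exactly when they have the same axis.

For vertices $x,y$, let $\rho(x,y)$ be the largest number of marked subsegments of $[x,y]$ with disjoint interiors. This is similar in spirit to the counting of separated walls in \cite{PSZ}. Cutting a segment at a vertex destroys at most one of these subsegments, so
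\begin{equation}\label{add}
\rho(x,y)+\rho(y,z)\le\rho(x,z)\le\rho(x,y)+\rho(y,z)+1\qquad\text{if }y\in[x,z].
\end{equation}
By passing to the median, we see that the second inequality holds for all $x,y,z$. Hence the formula $D(x,y)=\rho(x,y)+1$ for $x\ne y$ defines a $G$-invariant metric $D$ on the vertices. We say that $g$ {\it moves $x$ by at most $\lambda$} if $\rho(x,gx)\le\lambda$.

\begin{lemma}\label{rho}
Let $a,b\in G$, and let $x,y,z$ be vertices.

(1) If $a$ moves $x$ and $y$ by at most $\lambda$, then it moves every vertex of $[x,y]$ by at most $\lambda+1$.

(2) Let $n\ge1$. If $a$ is marked, then $\rho(x,a^nx)\ge\lfloor n/K\rfloor$. If $a$ is not marked, then $\rho(x,a^nx)\le\rho(x,ax)+2$.

(3) Suppose that both $a$ and $b$ move both $x$ and $y$ by at most $\lambda$, and that $\rho(x,y)\ge4\lambda+7$. Then $a$ and $b$ commute, and each is trivial or marked.

(4) Suppose that $a$ and $b$ do not commute, that $a$ moves $x$ and $y$ by at most $\lambda$, and that $b$ moves $x$ and $z$ by at most $\lambda$. Then the median $m$ of $x,y,z$ satisfies $\rho(x,m)\le4\lambda+10$.
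\end{lemma}
\begin{proof}
Let $A$ be the axis of $a$, or its fixed subtree if $a$ is elliptic. If $p$ is the projection of $x$ to $A$, then $[x,ax]$ is the concatenation of $[x,p]$, $[p,ap]$ and $[ap,ax]$. For a vertex $q\in A$, the segment $[q,aq]$ can be cut into two pieces whose translates by powers of $a$ make up $[p,ap]$. So \eqref{add} gives
\begin{equation}\label{period}
2\rho(x,p)\le\rho(x,ax),\qquad \rho(q,aq)\le\rho(x,ax)+1.
\end{equation}

(1) Let $q\in[x,y]$. If $q\in A$, use \eqref{period}. Otherwise $q$ lies on the shortest path to $A$ from $x$ or from $y$, so $[q,aq]$ is contained in $[x,ax]$ or in $[y,ay]$.

(2) If $a$ is marked, then $[x,a^nx]$ contains a segment of $A$ of length $n\|a\|$, and (M2) applies. Otherwise $\rho(p,a^np)=0$, so $\rho(x,a^nx)\le2\rho(x,p)+2$.

(3) If $[x,y]$ missed $A$, then $x$ and $y$ would have the same projection, giving $\rho(x,y)\le2\lambda+1$. So $[x,y]$ lies in $A$ apart from an initial and a terminal piece, on each of which $\rho$ is at most $\lambda$. The same holds for $b$. We obtain a subsegment $[x',y']$ of $[x,y]$ with $\rho(x',y')\ge2\lambda+5$ which lies in the axis or fixed subtree of each element. This segment is marked, so each of $a,b$ is trivial or marked.

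Suppose that both are marked. After inverting them if necessary, both translate towards $y'$. By \eqref{period}, $\rho$ is at most $2\lambda+3$ on every subsegment of $[x',y']$ of length at most $\|a\|+\|b\|$. Hence removing a terminal piece of length $\|a\|+\|b\|$ from $[x',y']$ leaves a marked segment. The elements $ab$ and $ba$ agree on this segment, so $ab=ba$.

(4) By (1), both $a$ and $b$ move both $x$ and $m$ by at most $\lambda+1$. Now apply (3).
\end{proof}

\begin{lemma}\label{broken}
Let $(x_i)$ be a sequence of vertices, and let $m_i$ be the median of $x_{i-1},x_i,x_{i+1}$. Suppose that $\rho(x_i,m_i)\le c$ and $\rho(x_i,x_{i+1})\ge M\ge2c+3$ for all $i$. Then $\rho(m_i,m_{i+1})\ge M-2c-2$ for all $i$. Moreover, for $i<j$ the segment $[x_i,x_j]$ passes through $m_{i+1},\dots,m_{j-1}$ in this order.
\end{lemma}
\begin{proof}
On $[x_i,x_{i+1}]$ the vertex $m_i$ comes strictly before $m_{i+1}$, since otherwise $\rho(x_i,x_{i+1})\le2c+1$. The inequality now follows from \eqref{add}. As $m_i\in[x_{i-1},x_{i+1}]$, the path through the successive medians never backtracks, so it is a geodesic.
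\end{proof}

\begin{lemma}\label{product}
For every $\lambda$ there is $N_0(\lambda)$ with the following property. If $a$ is marked, and $a$ and $h$ both move some vertex $x$ by at most $\lambda$, then $a^Nh$ is marked for all $N\ge N_0(\lambda)$.
\end{lemma}
\begin{proof}
Put $g=a^Nh$. By Lemma \ref{rho}(2),
$$\rho(x,gx)\ge\lfloor N/K\rfloor-\lambda-1.$$
If $h\in C(a)$, then for large $N$ the element $g$ is a non-trivial element of $C(a)$, so it is marked.

Otherwise $a$ and $b=h^{-1}ah$ do not commute. The element $a$ moves $x$ and $gx$ by at most $3\lambda+3$, and $b$ moves $x$ and $g^{-1}x$ by at most $3\lambda+3$. By Lemma \ref{rho}(4), the median $m$ of $g^{-1}x,x,gx$ satisfies $\rho(x,m)\le12\lambda+22$. So Lemma \ref{broken} applies to the sequence $(g^ix)_{i\in\Z}$ once $N$ is large in terms of $\lambda$ and $K$. The vertices $g^im$ then lie in order on a line, which is the axis of $g$, and $[m,gm]$ is marked.
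\end{proof}

\section{$R_\infty$ and marked trees}

The next criterion does not require the automorphism to act on the tree.

\begin{theorem}\label{criterion}
Let $G$ be finitely presented and torsion-free, with no commensurated infinite cyclic subgroup. Suppose that $G$ acts on a tree $T$ with a marking, and let $\ph\in{\rm Aut}(G)$. If there is a finite set $W\subset G$ such that $\ph^n(W)$ contains a marked element for every $n\ge0$, then $R(\ph)=\infty$.
\end{theorem}
\begin{proof}
Note that $G$ is not abelian. Fix a finite generating set $S$, with word length $|\cdot|$. Let
$$\lambda_n=\min_x\,\max_{s\in S}D(x,\ph^n(s)x),$$
and let $o_n$ be a vertex attaining the minimum. Then
\begin{equation}\label{move}
D(o_n,\ph^n(g)o_n)\le\lambda_n|g|\qquad\text{for all }g\in G.
\end{equation}
We divide the proof into four steps.

\smallskip
\noindent Step 1. {\it The theorem holds if $(\lambda_n)$ is unbounded.}

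Choose an ultrafilter $\omega$ along which $\lambda_n\to\infty$. Let $Y$ be the $\omega$-limit of the vertex set of $T$ with metrics $D/\lambda_n$ and base points $o_n$. Adjacent vertices are at $D$-distance at most $2$, and by \eqref{add} the metric $D$ is additive along segments up to an error of $1$. Hence limits of segments are geodesics in $Y$. For the same reason $D$ satisfies the four-point condition for trees up to a bounded error. So $Y$ is geodesic and $0$-hyperbolic, that is, $Y$ is a real tree. By \eqref{move}, $G$ acts on $Y$ through the automorphisms $\ph^n$. Every point is moved a distance at least $1$ by some generator. We replace $Y$ by its minimal invariant subtree.

Suppose that $a\ne1$ and $b$ both fix an arc of $Y$, with endpoints represented by $(x_n)$ and $(y_n)$. Along $\omega$, the ratio $\rho(x_n,y_n)/\lambda_n$ has a positive limit, while $\ph^n(a)$ and $\ph^n(b)$ move $x_n$ and $y_n$ by $o(\lambda_n)$. By Lemma \ref{rho}(3), for some $n$ the element $\ph^n(a)$ is marked and commutes with $\ph^n(b)$. Since $\ph^n$ is an automorphism, we conclude that the normalizer of $\langle a\rangle$ in $G$ is infinite cyclic and contains the stabilizer of every arc fixed by $a$.

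In particular, arc stabilizers are cyclic and satisfy the ascending chain condition, so the action is stable. We use the following theorem of Bestvina and Feighn \cite[Theorem 9.5]{BF}. For a non-trivial minimal stable action of a finitely presented group on a real tree, either the tree is a line, or the group splits over a subgroup $H$ which is an extension $E$-by-cyclic with $E$ fixing an arc.

If $Y$ were a line, the kernel of the action would be a normal cyclic subgroup, hence trivial. Then $G$ would be a torsion-free group of isometries of a line, hence abelian. So $G$ splits over a subgroup $H$ as above. If $E=1$, then $H$ is cyclic. Otherwise $E=\langle a\rangle$ with $a\neq1$, and $H$ lies in the normalizer of $\langle a\rangle$, so again $H$ is cyclic. Proposition \ref{cyclic} gives $R(\ph)=\infty$.

\smallskip
From now on we assume that $\lambda_n\le\lambda$ for all $n\ge0$.

\smallskip
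\noindent Step 2. {\it The distances $D(o_n,o_{n+1})$ are bounded.}

Choose non-commuting elements $a,b\in G$. By \eqref{move}, the element $\ph^{n+1}(a)=\ph^n(\ph(a))$ moves both $o_n$ and $o_{n+1}$ by an amount bounded independently of $n$. The same holds for $\ph^{n+1}(b)$. These two elements do not commute, so Lemma \ref{rho}(3) bounds $\rho(o_n,o_{n+1})$.

\smallskip
\noindent Step 3. {\it There is $w\in G$ such that $\ph^n(w)$ is marked for every $n\ge0$.}

Let $a,b\in G$. We find $M,N$ such that $\ph^n(a^Nb^M)$ is marked whenever at least one of $\ph^n(a)$ and $\ph^n(b)$ is marked. The assertion then follows by induction on the size of $W$.

Put $\mu=\lambda\max(|a|,|b|)$, and take $N\ge\max(1,N_0(\mu+2))$ and $M\ge\max(1,N_0(N\mu))$. If $\ph^n(b)$ is marked, then $\ph^n(b^Ma^N)$ is marked by Lemma \ref{product}, and so is its conjugate $\ph^n(a^Nb^M)$. Now suppose that $\ph^n(a)$ is marked and $\ph^n(b)$ is not. By Lemma \ref{rho}(2), $\ph^n(b^M)$ moves $o_n$ by at most $\mu+2$. So Lemma \ref{product} applies again.

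\smallskip
\noindent Step 4. {\it There is a real-valued unbounded invariant of twisted conjugacy.}

For $g\in G$ put $g_n=g\ph(g)\cdots\ph^{n-1}(g)$, with $g_0=1$, and define
$$\sigma(g)=\limsup_{n\to\infty}\frac1nD(o_0,g_no_n).$$
By Step 2 and \eqref{move}, the distances
$$D(g_no_n,g_{n+1}o_{n+1})=D(o_n,\ph^n(g)o_{n+1})$$
are bounded, so $\sigma(g)$ is finite. If $g'=xg\ph(x)^{-1}$, then $g'_n=xg_n\ph^n(x)^{-1}$. So $D(o_0,g'_no_n)$ and $D(o_0,g_no_n)$ differ by at most $2\lambda|x|$. Thus $\sigma$ is constant on twisted conjugacy classes.

Let $w$ be as in Step 3. Since $G\ne C(w)$, the conjugates of $w$ do not all have the same axis. Choose $h$ such that $h^{-1}wh$ does not commute with $\ph(w)$. Put $g=w^Nh$ and $x_n=g_no_n$. For $n\ge1$, the element $g_n^{-1}$ takes $x_{n-1},x_n,x_{n+1}$ to
$$y=\ph^{n-1}(h^{-1}w^{-N})o_{n-1},\qquad o_n,\qquad z=\ph^n(w^Nh)o_{n+1}.$$
The elements $a=\ph^{n-1}(h^{-1}wh)$ and $b=\ph^n(w)$ do not commute. We have
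$$D(y,ay)=D(o_{n-1},\ph^{n-1}(w)o_{n-1})$$
and
$$D(z,bz)=D(o_{n+1},\ph^n(h^{-1}wh)o_{n+1}).$$
By Step 2 and \eqref{move}, these two distances, as well as $D(o_n,ao_n)$ and $D(o_n,bo_n)$, are bounded independently of $n$ and $N$. By Lemma \ref{rho}(4), the median $m_n$ of $x_{n-1},x_n,x_{n+1}$ satisfies $\rho(x_n,m_n)\le c$, with $c$ independent of $n$ and $N$. On the other hand, Lemma \ref{rho}(2) gives
$$\rho(x_n,x_{n+1})=\rho\bigl(o_n,\ph^n(w)^N\ph^n(h)o_{n+1}\bigr)\ge\lfloor N/K\rfloor-c',$$
with $c'$ also independent of $n$ and $N$. For large $N$, Lemma \ref{broken} and \eqref{add} now yield
$$\sigma(w^Nh)\ge\lfloor N/K\rfloor-c'-2c-2.$$
So $\sigma$ takes infinitely many values, and $R(\ph)=\infty$.
\end{proof}

\section{One-relator groups}

Let a torsion-free group $G$ act on a tree $T$, preserving an orientation of the edges. Choose a height function on the vertices which increases by $1$ along each oriented edge. Every $g\in G$ shifts heights by a constant $\chi(g)$, and $\chi:G\to\Z$ is a homomorphism. A {\it turn} of a segment or a line is an interior vertex at which the height has a local maximum or minimum. We assume the following.

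\begin{itemize}
\item[(O1)] Edge stabilizers are free.
\item[(O2)] Every segment with a turn has trivial or infinite cyclic stabilizer.
\end{itemize}

Declare a segment to be marked if it has a turn and its stabilizer is trivial. Call a hyperbolic element {\it bent} if its axis has a turn. Every hyperbolic element of $\ker\chi$ is bent. The axis of a bent element $g$ has both maxima and minima, each recurring with period $\|g\|$. Hence every segment of length $\|g\|$ in this axis has a turn.

\begin{lemma}\label{bent}
(1) The marked segments form a marking, with $K=2$.

(2) If $g$ is bent and not marked, then the segments of length at least $\|g\|$ in its axis have infinite cyclic stabilizers, all in one commensurability class $[g]$.

(3) If $g$ is as in (2) and $h$ is a conjugate of $g$ with $[h]\ne[g]$, then $g^3h^3$ is marked.
\end{lemma}
\begin{proof}
(1) Condition (M1) is clear. Let $g$ be bent, and suppose that a segment $I$ of length $2\|g\|$ in its axis is not marked. Then $I$ has an infinite cyclic stabilizer $Z$. The stabilizer of $I\cap gI$ is cyclic and contains $Z$ and $gZg^{-1}$. So all the groups $g^jZg^{-j}$ are commensurable. Every segment of the axis is covered by finitely many translates $g^jI$, and therefore has non-trivial stabilizer. This proves (M2).

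(2) These stabilizers are cyclic by (O2), and non-trivial since $g$ is not marked. Any two of the segments lie in a third, so their stabilizers are commensurable.

(3) Let $A$ and $B$ be the axes of $g$ and $h$, and put $l=\|g\|=\|h\|$. Since $[g]\ne[h]$, the set $A\cap B$ is empty or has length less than $l$. Let $p$ be a vertex of $A$ nearest to $B$. The translates of the path $[h^{-3}p,p]\cup[p,g^3p]$ by the powers of $g^3h^3$ form a bi-infinite path. At each junction, the backtracking is a translate of $[p,h^{-3}p]\cap[p,g^3p]$ or of $[p,g^{-3}p]\cap[p,h^3p]$. Each of these is a point or lies in $A\cap B$, so it has length less than $l$.

Removing the backtracking therefore leaves a line, which is the axis of $g^3h^3$. It contains a segment of $A$ and a segment of $B$, each of length $l$. Their stabilizers are non-commensurable infinite cyclic groups, so they intersect trivially. The segment which they span is marked.
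\end{proof}

\begin{proposition}\label{oriented}
Let $G$ be finitely presented and torsion-free, with no commensurated infinite cyclic subgroup. Suppose that $G$ acts on an oriented tree as above, with no fixed vertex, and that {\rm (O1)} and {\rm (O2)} hold. If $\ph\in{\rm Aut}(G)$ satisfies $\chi\circ\ph^d=\chi$ for some $d\ge1$, then $R(\ph)=\infty$.
\end{proposition}
\begin{proof}
Suppose first that $N=\ker\chi$ is locally free. It is non-trivial since $G$ is not cyclic. If it were abelian, it would be locally cyclic, and its infinite cyclic subgroups would be commensurated in $G$. So $N$ is non-abelian. Corollary \ref{locfree} applies if $\chi\ne0$. If $\chi=0$, then $G$ is free and Corollary \ref{large} applies.

Otherwise, some finite set $B\subset N$ generates a group which is not free. We verify the hypothesis of Theorem \ref{criterion}. For a finite set $X\subset G$, let $X^*$ be the set of products of at most two elements of $X$. By Serre's lemma \cite[I.6.5]{Serre}, either $\langle X\rangle$ fixes a vertex or $X^*$ contains a hyperbolic element. Let $S$ be a finite generating set of $G$, and define
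$$B_i=\ph^{-i}(B),\qquad W_0=\bigcup_{0\le i<d}\ \bigcup_{u\in S^*}(B_i\cup uB_iu^{-1})^*,$$
$$W=W_0\cup\{g^3sg^3s^{-1}\mid g\in W_0,\ s\in S\}.$$

Fix $n\ge0$, and let $i$ be its residue modulo $d$. The group $H=\langle\ph^n(B_i)\rangle=\ph^{n-i}(\langle B\rangle)$ lies in $N$ and is not free. Since $\ph^n(S)$ generates $G$, there is $u\in S^*$ such that $\ph^n(u)$ is hyperbolic. If $H$ and $\ph^n(u)H\ph^n(u)^{-1}$ fixed a common vertex $x$, then $H$ would fix the distinct vertices $x$ and $\ph^n(u)^{-1}x$. It would then fix an edge, contrary to (O1). So there is $g\in W_0$ such that $\ph^n(g)$ is hyperbolic and lies in $N$. This element is bent.

If $\ph^n(g)$ is not marked, then the class $[\ph^n(g)]$ is defined. It is not invariant under conjugation by $G$, because no infinite cyclic subgroup is commensurated. Hence it is moved by $\ph^n(s)$ for some $s\in S$. By Lemma \ref{bent}(3), $\ph^n(g^3sg^3s^{-1})$ is marked. In either case $\ph^n(W)$ contains a marked element.
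\end{proof}

To apply this, we must choose the splitting to suit the automorphism.

\begin{lemma}\label{periodic}
Let $G=\langle a,b\mid r\rangle$, where $r$ is non-trivial, cyclically reduced and not a proper power. Suppose that $G\not\cong\Z^2$. For every $\ph\in{\rm Aut}(G)$ there are an epimorphism $\chi:G\to\Z$ and an integer $d\ge1$ with $\chi\circ\ph^d=\chi$.
\end{lemma}
\begin{proof}
If $H_1(G)$ has rank one, take $d=2$. Otherwise $H_1(G)=\Z^2$, and $r$ traces a closed path in the square grid. Friedl and Tillmann \cite{FrTi} showed that the convex hull of this path is the Minkowski sum of the unit square and a polytope $P\subset H_1(G;\mathbb R)$. Henneke and Kielak \cite{HK} proved that $P$ is, up to translation, an invariant of the group $G$. Thus the matrix $A$ induced by $\ph$ takes $P$ to a translate of $P$.

If $P$ were a point, then the path would run around a single square. Then $r$ would be conjugate to $[a,b]^{\pm1}$, and $G\cong\Z^2$. So $P$ has at least one edge, and $A$ permutes the finitely many rational directions of the edges of $P$. Some power $A^d$ therefore has eigenvalue $1$, and so fixes a primitive integral linear form.
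\end{proof}

\begin{theorem}\label{main}
A finitely generated one-relator group has the $R_\infty$ property if and only if it is not abelian, that is, if and only if it is neither cyclic nor isomorphic to $\Z^2$.
\end{theorem}
\begin{proof}
Cyclic groups and $\Z^2$ do not have the property. Let $G=\langle X\mid r\rangle$ be any other one-relator group, with $X$ finite. Then $|X|\ge2$. The group $G$ is large if $r$ is trivial, if $|X|\ge3$ \cite{BP}, or if $r$ is a proper power \cite{Stohr}. These cases follow from Corollary \ref{large}. So assume that $|X|=2$ and that $r$ is non-trivial and not a proper power. Then $G$ is torsion-free and has cohomological dimension at most $2$ (see \cite{LS}).

Suppose that $G$ has a commensurated infinite cyclic subgroup. By a theorem of P. Kropholler \cite{Kr}, a finitely generated group of cohomological dimension at most $2$ with such a subgroup is the fundamental group of a finite graph of infinite cyclic groups. G. Levitt \cite[Proposition 2.7]{Levitt} proved the $R_\infty$ property for all groups of this kind other than $\Z$, $\Z^2$ and the Klein bottle group. The Klein bottle group is covered by \cite[Theorem 2.2]{GW}.

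Now suppose that there is no such subgroup. Let $\ph\in{\rm Aut}(G)$, and take $\chi$ from Lemma \ref{periodic}. Choose a basis $a,t$ of the free group on $X$ with $\chi(a)=0$ and $\chi(t)=1$, and put $a_i=t^iat^{-i}$. A conjugate of $r$ is a cyclically reduced word $r'$ in $a_0,\dots,a_m$ which involves both $a_0$ and $a_m$. Here $m\ge1$, since otherwise $r'=a_0^{\pm1}$ and $G\cong\Z$. By the Magnus--Moldavanskii construction \cite[IV.5]{LS}, $G$ is an HNN extension of $V=\langle a_0,\dots,a_m\mid r'\rangle$, with stable letter $t$ and associated subgroups
$$M_0=\langle a_0,\dots,a_{m-1}\rangle,\qquad M_1=\langle a_1,\dots,a_m\rangle.$$

The Bass--Serre tree has no fixed vertex, and it has an invariant orientation whose height homomorphism is $\chi$. The groups $M_0$ and $M_1$ are Magnus subgroups of $V$, meaning that each omits a generator which occurs in $r'$. They are free by the Freiheitssatz, so (O1) holds. The stabilizer of two edges forming a turn is conjugate to $M_j\cap gM_jg^{-1}$ for some $j\in\{0,1\}$ and some $g\in V\setminus M_j$. A theorem of G. H. Bagherzadeh \cite{Bag} (see also \cite{Collins}) says that such an intersection is cyclic for every Magnus subgroup of a one-relator group. So (O2) holds, and Proposition \ref{oriented} gives $R(\ph)=\infty$.
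\end{proof}

\begin{remark}
Let $X$ be a compact connected polyhedron whose fundamental group is non-abelian and is either a one-relator group or a residually finite group of positive deficiency. By Theorems \ref{deficiency} and \ref{main}, every homotopy equivalence $f:X\to X$ has $R(f)=\infty$. In particular, the Nielsen number of $f$ never equals its Reidemeister number, in contrast to the case of nilmanifolds discussed in \cite{GW}.
\end{remark}

\begin{remark}
Our arguments do not settle arbitrary groups of deficiency one. Nor do they cover injective endomorphisms, which are allowed in the original conjecture of \cite{FH}: surjectivity is essential in Propositions \ref{P} and \ref{cyclic}.
\end{remark}

\end{document}
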